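\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}

\title[$B(H)$ has no twisted étale groupoid model]{A short proof that $B(H)$ has no twisted étale groupoid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Buss, Garcia and Pacheco
that $B(H)$, with $H$ infinite-dimensional, is not the reduced $C^*$-algebra of
a twisted locally compact Hausdorff étale groupoid.

The proof compares the operator norm with the $\ell^1$-norm of the convolution
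algebra. The bounded functionals on $B(H)$ that are dominated by a
submultiplicative norm on a dense $*$-subalgebra turn out to be uniformly
bounded. An average over signs shows that this is impossible for the
$\ell^1$-norm.
\end{abstract}

\maketitle

\section{Introduction}

Many $C^*$-algebras can be obtained by completing the convolution algebra of a
twisted étale groupoid, and every algebra with a Cartan subalgebra is of this
form; see \cite{Renault1980,Kumjian1986,Renault2008} for the foundations of the
theory.

It is harder to show that a given algebra has no such model. Buss and Sims
\cite{BussSims} did so for untwisted groupoids, by comparing an algebra with its
opposite. The first example that also excludes twists was found by Buss, Garcia
and Pacheco \cite{BGP1}.

The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{BGP1}}]\label{thm:main}
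Let $\Sigma$ be a twist over a locally compact Hausdorff étale groupoid $G$.
If $H$ is a Hilbert space of infinite dimension, then
\[
C_r^*(G,\Sigma)\not\cong B(H).
\]
\end{theorem}

No separability or countability is assumed.

The proof in \cite{BGP1} first shows that the diagonal $C_0(G^{(0)})$ would be
an atomic von Neumann algebra. It then treats finite unit spaces with a trace,
and infinite ones with an operator that is far from all block-sparse matrices.
That paper also reports a related, unpublished proof by David Gao. The closest
earlier work, and the simplest proof known to us, is a second paper of Buss,
Garcia and Pacheco \cite[Section~3]{BGP2}, which dispenses with the diagonal.
In an arbitrary faithful representation of $B(H)$ on a space $\ell^2(I)$, they
approximate a subsequence of an orthonormal sequence by vectors with disjoint
finite supports. They then construct a partial isometry at distance one from
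the uniformly sparse matrices, extending an example of Manuilov \cite{Manuilov}.

Our proof uses instead the norm
\[
\|f\|_1=\sup_{u\in G^{(0)}}\ \sum_{s(\gamma)=u}|f(\gamma)|
\]
on $C_c(G,\Sigma)$, the one-sided form of Hahn's $I$-norm
\cite{Hahn,Renault1980}. There are two steps:

\begin{enumerate}[label=\rm(\arabic*)]
\item the bounded functionals on $B(H)$ that are dominated by a
      submultiplicative norm on a dense $*$-subalgebra all have norm at most
      some constant $C$;
\item for the norm $\|\cdot\|_1$, averaging over signs shows that there can be
      at most $C^2$ isometries with orthogonal ranges.
\end{enumerate}

Each step takes one paragraph. There is no division into cases, no extraction of
almost disjointly supported vectors, and no estimate of distances to sparse
matrices. The longer argument of \cite{BGP2} does give more: it rules out even
embeddings of $B(H)$ into $C_r^*(G,\Sigma)$, which we do not prove here.

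Both steps adapt classical devices. The first encodes a whole sequence in a
single element, an idea that goes back to Sierpiński \cite{Sierpinski} and
underlies the boundedness theorems of Bergman \cite{Bergman} and of Ricard and
Rosendal \cite{RicardRosendal}. Commutative results in a similar spirit are due
to Bade and Curtis \cite{BadeCurtis}. The second step is the usual proof that
the inclusion $\ell^1\to\ell^2$ is $2$-summing; see \cite{DJT}. None of these
results is used below.

\section{Dense subalgebras and uniform boundedness}

Let $H$ be infinite-dimensional. Since $H\cong H\oplus H\oplus\cdots$, we can
fix isometries $v_1,v_2,\ldots\in B(H)$ with mutually orthogonal ranges. We need
two facts about them.

\begin{enumerate}[label=\rm(\alph*)]
\item\label{it:block} If $x_1,x_2,\ldots\in B(H)$ are contractions, then there
is a contraction $x\in B(H)$ with $v_n^*xv_n=x_n$ for all $n$, namely the
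block-diagonal operator $x=\sum_n v_nx_nv_n^*$.

\item\label{it:row} For every bounded linear functional $\psi$ on $B(H)$ and
every $N\ge1$,
\[
\sum_{n=1}^N|\psi(v_n)|^2\le\|\psi\|^2.
\]
Indeed, put $t=\sum_{n\le N}\overline{\psi(v_n)}\,v_n$ and let $c$ be the
left-hand side. Then $t^*t=c1$, so $c=\psi(t)\le\|\psi\|\sqrt c$.
\end{enumerate}

\begin{proposition}\label{prop:bounded}
Let $D$ be a norm-dense $*$-subalgebra of $B(H)$, and let $\|\cdot\|_1$ be any
norm on $D$ such that $\|fg\|_1\le\|f\|_1\|g\|_1$ for all $f,g\in D$. Then there
is a constant $C$ such that $\|\psi\|\le C$ for every bounded linear functional
$\psi$ on $B(H)$ satisfying
\begin{equation}\label{eq:dominated}
|\psi(f)|\le\|f\|_1\qquad(f\in D).
\end{equation}
\end{proposition}

\begin{proof}
By density, choose contractions $a_n\in D$ with $\|a_n-v_n\|\le\frac15$, and put
$K_n=\|a_n^*\|_1\|a_n\|_1$. If there is no such $C$, we can find bounded
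functionals $\psi_n$ satisfying \eqref{eq:dominated}, and then contractions
$x_n\in B(H)$, with
\[
\|\psi_n\|>nK_n
\qquad\text{and}\qquad
|\psi_n(x_n)|\ge\tfrac45\|\psi_n\|.
\]
Take $x$ as in \ref{it:block}, and choose $g\in D$ with $\|g-x\|\le\frac15$.
Then
\[
a_n^*ga_n-x_n=a_n^*(g-x)a_n+(a_n-v_n)^*xa_n+v_n^*x(a_n-v_n)
\]
has norm at most $\frac35$. Therefore, for every $n$,
\[
\tfrac15nK_n<\tfrac15\|\psi_n\|\le|\psi_n(a_n^*ga_n)|
\le\|a_n^*ga_n\|_1\le K_n\|g\|_1 .
\]
This is false once $n\ge5\|g\|_1$.
\end{proof}

\section{Compact support and the \texorpdfstring{$\ell^1$}{l1}-norm}
\label{sec:groupoid}

This section only recalls standard facts; see \cite[Section~4]{Renault2008} or
\cite[Section~2]{BGP2} for the definitions. The twist $\Sigma$ determines a line
bundle $L$ over $G$, whose multiplication $L_\alpha\times L_\beta\to
L_{\alpha\beta}$ satisfies $|ab|=|a||b|$. Its compactly supported continuous
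sections form the $*$-algebra $C_c(G,\Sigma)$, with product
\[
(f*g)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta).
\]
For a unit $u$, write $G_u=s^{-1}(u)$. The same formula defines the regular
representation $\lambda_u$ on the Hilbert space
$\bigoplus_{\gamma\in G_u}L_\gamma$, and $C_r^*(G,\Sigma)$ is the completion of
$C_c(G,\Sigma)$ in the norm $\sup_u\|\lambda_u(f)\|$.

\begin{lemma}\label{lem:norm}
The formula $\|f\|_1=\sup_u\sum_{\gamma\in G_u}|f(\gamma)|$ defines a
submultiplicative norm on $C_c(G,\Sigma)$.
\end{lemma}

\begin{proof}
The support of $f$ is covered by finitely many open bisections, say $m$, and
each of them meets $G_u$ at most once. So $\|f\|_1\le m\sup|f|<\infty$. The norm
axioms are clear, and
\[
\sum_{\gamma\in G_u}|(f*g)(\gamma)|
\le\sum_{\beta\in G_u}|g(\beta)|\sum_{\alpha\in G_{r(\beta)}}|f(\alpha)|
\le\|f\|_1\|g\|_1.\qedhere
\]
\end{proof}

Fix a unit $u$, and let $\delta_u$ be the vector $1\in L_u=\C$. Choose a unit
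vector $e_\gamma\in L_\gamma$ for each $\gamma\in G_u$, and define bounded linear
functionals on $C_r^*(G,\Sigma)$ by
\[
\varphi_\gamma(T)=\langle\lambda_u(T)\delta_u,e_\gamma\rangle
\qquad(\gamma\in G_u).
\]
For $f\in C_c(G,\Sigma)$ we have $\lambda_u(f)\delta_u=f|_{G_u}$, and hence
\begin{equation}\label{eq:l1}
\sum_{\gamma\in G_u}|\varphi_\gamma(f)|\le\|f\|_1 .
\end{equation}
If $h\in C_c(G^{(0)})$ and $h(u)=1$, then $\lambda_u(h)\delta_u=\delta_u$.
Thus, when $C_r^*(G,\Sigma)$ is unital, $\lambda_u(1)\delta_u=\delta_u$, and
every isometry $v\in C_r^*(G,\Sigma)$ satisfies
\begin{equation}\label{eq:l2}
\sum_{\gamma\in G_u}|\varphi_\gamma(v)|^2=\|\lambda_u(v)\delta_u\|^2=1 .
\end{equation}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the two algebras are isomorphic, and identify them. Then $G$ is
nonempty, so we may fix a unit $u$ as above. By Lemma~\ref{lem:norm},
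Proposition~\ref{prop:bounded} applies to $D=C_c(G,\Sigma)$ and gives a
constant $C$.

Let $F\subseteq G_u$ be finite. For every choice of signs
$\varepsilon\in\{\pm1\}^F$, the functional
$\sum_{\gamma\in F}\varepsilon_\gamma\varphi_\gamma$ satisfies
\eqref{eq:dominated} by \eqref{eq:l1}, so its norm is at most $C$. By
\ref{it:row}, for every $N\ge1$,
\[
\sum_{n=1}^N\Bigl|\sum_{\gamma\in F}\varepsilon_\gamma\varphi_\gamma(v_n)\Bigr|^2
\le C^2 .
\]
Expand the squares and average over $\varepsilon$. The cross terms cancel,
leaving
\[
\sum_{n=1}^N\sum_{\gamma\in F}|\varphi_\gamma(v_n)|^2\le C^2 .
\]
As $F$ increases to $G_u$, each inner sum tends to $1$ by \eqref{eq:l2}. Hence
$N\le C^2$ for every $N$, which is absurd.
\end{proof}

\begin{remark}
The same proof works for the full algebra $C^*(G,\Sigma)$, because it uses only
that $C_c(G,\Sigma)$ is dense and that $\lambda_u$ extends to the completion.
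It also works for non-Hausdorff étale groupoids with locally compact Hausdorff
unit space. There, sections are still bounded and vanish outside finitely many
bisections, so Section~\ref{sec:groupoid} remains valid.

Moreover, $B(H)$ enters only through a sequence of isometries with orthogonal
ranges satisfying \ref{it:block}. Such a sequence exists in every properly
infinite von Neumann algebra. It passes to nonzero quotients, such as the Calkin
algebra, since contractions lift to contractions. These extensions can also be
deduced from \cite[Theorem~1.2]{BGP2}.
\end{remark}

\section{Open questions}

We close with two questions that the argument does not settle.

\begin{enumerate}[label=\rm(\arabic*)]
\item By \cite[Theorem~1.1]{BGP2}, a von Neumann algebra is of the form
$C_r^*(G,\Sigma)$, with $G$ Hausdorff and étale, exactly when it is
subhomogeneous. Can a comparison with $\|\cdot\|_1$ give a short proof of this
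classification? A test case is $\prod_nM_n(\C)$, in which every isometry is
unitary.

\item Property \ref{it:block} forces nonseparability. Is there a substitute for
Proposition~\ref{prop:bounded} that would produce a separable algebra with no
twisted étale groupoid model, as asked in \cite{BGP1}?
\end{enumerate}

\end{document}
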